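# The Positselski–Becker problem and greatly Mahlo cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether the coderived and contraderived categories of Positselski ever differ from those of Becker. We show that the existence of a ring whose two coderived categories differ is equiconsistent with a greatly Mahlo cardinal. In ZFC, both pairs of categories agree for every ring of cardinality less than $\aleph_\omega$. If there is a proper class of measurable cardinals, the contraderived categories agree for all rings, while the coderived categories do not.

## 1. Introduction

Let $\mathsf A$ be a Grothendieck category, $\mathrm{Ch}(\mathsf A)$ its category of unbounded complexes, and $\mathrm{Hot}(\mathsf A)$ the homotopy category.

- A complex is *coacyclic* (Positselski [P1]) if it lies in the smallest triangulated subcategory of $\mathrm{Hot}(\mathsf A)$ that is closed under coproducts and contains the totalizations of short exact sequences of complexes.
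- A complex is *Becker-coacyclic* [Be] if every chain map from it to a complex of injectives is null-homotopic.

These classes satisfy $\mathrm{Ac}^{co}(\mathsf A)\subset \mathrm{Ac}^{bco}(\mathsf A)$. The Verdier quotients by them are the two *coderived categories*. For left modules over a ring $R$, the dual definitions, with products and projectives, give classes $\mathrm{Ac}^{ctr}(R)\subset\mathrm{Ac}^{bctr}(R)$ and two *contraderived categories*.

Becker's categories are equivalent to the homotopy categories of injectives and of projectives [Be, PS1]. So equality of the classes means exactly that Positselski's categories can be computed by injective or projective resolutions. This is true for comodules and contramodules over a coalgebra, and the main diagram of pseudo-derived categories in [P3] relies on it.

For modules over a general ring, equality has remained open [PS1, Remark 9.2]. In the words of [PS2], "it is an open question whether derived categories of the second kind in the sense of Becker are *ever* different from the ones in the sense of Positselski within their common domain of definition."

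### Previously known results

Besides the coalgebra case [P1, §4.4], Positselski proved the following [P1, §§3.7–3.8].

- $\mathrm{Ac}^{co}=\mathrm{Ac}^{bco}$ if countable direct sums of injectives have finite injective dimension. This covers Noetherian rings, and coherent rings whose ideals have at most $\aleph_n$ generators [P2, §2].
- $\mathrm{Ac}^{ctr}=\mathrm{Ac}^{bctr}$ if countable products of projectives have finite projective dimension.

Positselski and Šťovíček showed that $\mathrm{Ac}^{bco}$ is the closure of the contractible complexes under extensions and directed colimits [PS2].

### New results

Greatly Mahlo and weakly greatly Mahlo cardinals are recalled in §2. Every weakly compact cardinal, and so every measurable cardinal, is greatly Mahlo [BTW]. We write $L$ for the constructible universe.

For a regular cardinal $\kappa$, say that $\mathsf A$ satisfies $\mathrm{ACC}_\kappa$ if it has a set of generators none of which has a strictly increasing chain of subobjects of length $\kappa$. Every Grothendieck category satisfies this for some $\kappa$. The category of $R$-modules satisfies it if every left ideal has fewer than $\kappa$ generators.

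**Theorem A.**

1. *Suppose that $\mathsf A$ satisfies $\mathrm{ACC}_\kappa$ and $\mathrm{Ac}^{co}(\mathsf A)\ne\mathrm{Ac}^{bco}(\mathsf A)$. Then some regular cardinal $\lambda$ with $\aleph_\omega<\lambda\le\kappa$ is greatly Mahlo in $L$.*
2. *Let $\kappa$ be weakly greatly Mahlo. Let $R$ be a commutative ring with idempotents $(e_\alpha)_{\alpha<\kappa}$ such that the ideals $Re_\alpha$ strictly increase, for example a product of $\kappa$ fields. Put $I=\bigcup_\alpha Re_\alpha$. Then the cone of a projective resolution $P\to I$ is Becker-coacyclic but not coacyclic.*

**Theorem B.** *Let $R$ be any ring and $X\in\mathrm{Ac}^{bctr}(R)$.*

1. *In Positselski's contraderived category, $X$ is isomorphic to a pure acyclic complex. If $R$ has finite pure global dimension, then $X\in\mathrm{Ac}^{ctr}(R)$.*
2. *If there is a measurable cardinal greater than $|R|$ and $|X|$, then $X\in \mathrm{Ac}^{ctr}(R)$.*

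**Corollary C.**

1. *In ZFC, both equalities hold for every ring of cardinality less than $\aleph_\omega$.*
2. *If ZFC is consistent, then so is ZFC together with "$\mathrm{Ac}^{co}=\mathrm{Ac}^{bco}$ in every Grothendieck category". The existence of a counterexample, whether a ring or a Grothendieck category, is equiconsistent with a greatly Mahlo cardinal.*
3. *If $V=L$, a ring with $\mathrm{Ac}^{co}\neq\mathrm{Ac}^{bco}$ exists if and only if a greatly Mahlo cardinal exists. The least cardinality of such a ring is the least greatly Mahlo cardinal.*
4. *If a greatly Mahlo cardinal is consistent, then $\mathrm{Ac}^{co}=\mathrm{Ac}^{bco}$ for the single ring $\mathbb F_2^{\mathbb N}$ is independent of ZFC.*
5. *If there is a proper class of measurable cardinals, then $\mathrm{Ac}^{ctr}=\mathrm{Ac}^{bctr}$ for every ring, but $\mathrm{Ac}^{co}\ne\mathrm{Ac}^{bco}$ for some ring.*

We do not decide whether ZFC alone proves the contraderived equality for all rings.

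The proof of Theorem A(1) combines a Mayer–Vietoris argument with Jensen's global square and his condensation method. Theorem A(2) rests on showing that derived limits commute with direct sums after finitely many stationary reflections. The link between derived limits over ordinals, squares and large cardinals is studied by Bergfalk and Lambie-Hanson [BL].

## 2. Preliminaries

### Thick classes

Call a class $\mathcal K$ of objects in a Grothendieck category *$\Sigma$-thick* if it is closed under coproducts and has the two-out-of-three property for short exact sequences. Such a class is closed under direct summands, by the Eilenberg swindle.

A *chain of length $\gamma$* is an increasing family $(X_\alpha)_{\alpha<\gamma}$ of subobjects of some object. A *filtration of length $\gamma$* of $X$ is a continuous increasing family $(X_\alpha)_{\alpha\le\gamma}$ with $X_0=0$ and $X_\gamma=X$. Its *factors* are the quotients $X_{\alpha+1}/X_\alpha$.

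By the telescope sequence, a $\Sigma$-thick class $\mathcal K$ is closed under unions of countable chains. If it is closed under unions of chains of length $\le\gamma$, then by induction it contains every object having a filtration of length $\gamma$ with factors in $\mathcal K$.

**Lemma 2.1.** *$\mathrm{Ac}^{co}(\mathsf A)$ is the smallest $\Sigma$-thick class in $\mathrm{Ch}(\mathsf A)$ containing the contractible complexes.*

*Proof.* It is $\Sigma$-thick because short exact sequences give triangles in the coderived category. Conversely, let $\mathcal K$ be $\Sigma$-thick and contain the contractible complexes. The sequences $0\to Y\to\operatorname{cone}(X\to Y)\to X[1]\to0$ show that $\mathcal K$ is closed under shifts, cones and homotopy equivalence. The totalization of a short exact sequence is an extension of two contractible complexes, so it lies in $\mathcal K$. ∎

Dually, $\mathrm{Ac}^{ctr}(R)$ is closed under products and summands and has the two-out-of-three property.

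The next lemma is Baer's construction; compare [PS1, §9].

**Lemma 2.2.** *Suppose that $\mathsf A$ satisfies $\mathrm{ACC}_\kappa$ and that $\mathrm{Ac}^{co}(\mathsf A)$ is closed under unions of chains of length $\le\kappa$. Then $\mathrm{Ac}^{co}(\mathsf A)=\mathrm{Ac}^{bco}(\mathsf A)$.*

*Proof.* The forgetful functor from complexes to graded objects has an exact left adjoint $G$. The complex $G(M)$, with terms $M^n\oplus M^{n-1}$, is contractible.

Given a complex $X$, embed its underlying graded object in an injective one $E$. Let $X^\sharp$ be the pushout of $X\leftarrow G(X)\to G(E)$. Then $X\to X^\sharp$ is a monomorphism with contractible cokernel $G(E/X)$, and each of its components factors through an injective.

Put $X_0=X$ and $X_{\alpha+1}=X_\alpha^\sharp$, and take colimits at limit stages. By hypothesis $X_\kappa/X$ is coacyclic. By $\mathrm{ACC}_\kappa$, any map from a subobject of a generator to $X_\kappa^n$ factors through some $X_\alpha^n$ with $\alpha<\kappa$, hence through an injective. Baer's criterion shows that $X_\kappa$ is a complex of injectives.

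If $X$ is Becker-coacyclic, so is $X_\kappa$. Then $X_\kappa$ is contractible, and $X$ is coacyclic. ∎

### Greatly Mahlo cardinals

Let $\kappa$ be regular and uncountable, and let $\mathrm{Reg}$ be the set of uncountable regular cardinals below $\kappa$. For $A\subset\kappa$ put
$$\mathrm{Tr}(A)=\{\alpha\in\mathrm{Reg}: A\cap\alpha\text{ is stationary in }\alpha\}.$$
This induces a monotone operation on the Boolean algebra of subsets of $\kappa$ modulo nonstationary sets. In that algebra, any family of at most $\kappa$ elements has an infimum, given by diagonal intersection. Define a decreasing sequence
$$M_\rho=[\mathrm{Reg}]\wedge\bigwedge_{\sigma<\rho}\mathrm{Tr}(M_\sigma)\qquad(\rho<\kappa^+).$$
The cardinal $\kappa$ is *weakly greatly Mahlo* if every $M_\rho$ is nonzero. It is *greatly Mahlo* if it is also a strong limit [BTW]. The two notions agree in $L$. We use two direct consequences of the definition.

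**(M1)** If $\kappa$ is weakly greatly Mahlo, then
$$\mathcal F=\{A\subset\kappa:[A]\ge M_\rho\text{ for some }\rho<\kappa^+\}$$
is a proper filter containing the clubs and closed under diagonal intersections and $\mathrm{Tr}$. In particular, it is closed under countable intersections.

**(M2)** For a well-ordering $\lhd$ of $\kappa$, define by $\lhd$-recursion
$$U_\xi=\{\alpha\in\mathrm{Reg}: \alpha\in\mathrm{Tr}(U_\eta)\text{ for all }\eta<\alpha\text{ with }\eta\lhd\xi\}.$$
Then $[U_\xi]=M_\rho$, where $\rho$ is the $\lhd$-rank of $\xi$. So $\kappa$ fails to be weakly greatly Mahlo exactly when $U_\xi$ is nonstationary for some $\lhd$ and $\xi$.

We also use *transitivity of stationarity*: if $B\cap\beta$ is stationary in $\beta$ for stationarily many uncountable regular $\beta<\alpha$, then $B$ is stationary in $\alpha$.

## 3. Proof of Theorem A(1)

**Theorem 3.1.** *Let $\mathcal K$ be a $\Sigma$-thick class in a Grothendieck category. Let $\kappa$ be an uncountable regular cardinal such that $\mathcal K$ is closed under unions of chains of length $<\kappa$. If $\kappa<\aleph_\omega$, or if $\kappa$ is not greatly Mahlo in $L$, then $\mathcal K$ is closed under unions of chains of length $\kappa$.*

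This implies Theorem A(1). Indeed, under its hypotheses Lemma 2.2 gives a chain in $\mathrm{Ac}^{co}(\mathsf A)$ of length $\le\kappa$ whose union is not coacyclic. The least length $\lambda$ of such a chain is an uncountable regular cardinal, and we apply Theorem 3.1 to $\lambda$.

For the rest of this section, fix $\mathcal K$ and $\kappa$ as in Theorem 3.1, and a chain $X=(X_\alpha)_{\alpha<\kappa}$ of objects of $\mathcal K$.

### 3.1. Weights

A *weight* is a functor $W:\kappa^{op}\to\mathrm{Ab}$. For an interval $J\subset\kappa$, let $\mathbb Z_J$ be the weight that is constant with value $\mathbb Z$ on $J$ and zero elsewhere. The weights $h_\alpha=\mathbb Z_{[0,\alpha]}$ are the representable projective generators. Their union is the constant weight $\underline{\mathbb Z}$.

Let $W\mapsto W\otimes X$ be the additive colimit-preserving functor with $h_\alpha\otimes X=X_\alpha$. We must show that $\underline{\mathbb Z}\otimes X\in\mathcal K$.

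Call a weight *torsion-free* if all its values are torsion-free.

**Lemma 3.2.** *The functor $-\otimes X$ preserves short exact sequences of torsion-free weights.*

*Proof.* Resolve a torsion-free weight $W$ by a complex $P_\bullet$ of direct sums of weights $h_\alpha$. It suffices to show that $H_i(P_\bullet\otimes X)=0$ for $i>0$.

For a chain that is $0$ below $\beta$ and constant with value $Q$ from $\beta$ on, this complex is $P_\bullet(\beta)\otimes_{\mathbb Z}Q$. Its higher homology vanishes because $W(\beta)$ is flat.

In general, $X$ is the directed union, over finite $F\subset\kappa$, of the chains $\alpha\mapsto\sum_{\beta\in F,\,\beta\le\alpha}X_\beta$. Each of these is a finite iterated extension of chains of the preceding kind. The functors $P_i\otimes-$ are exact and preserve directed colimits, so the claim follows. ∎

Let $\mathcal G$ be the class of torsion-free weights $W$ with $W\otimes X\in\mathcal K$. It has the following properties.

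**(G1)** It is closed under direct sums and summands, and has the two-out-of-three property among torsion-free weights. It contains every weight having a filtration of length $<\kappa$ with factors in $\mathcal G$.

**(G2)** It contains the projective weights. It also contains all $\mathbb Z_{[\beta,\alpha]}=h_\alpha/\bigcup_{\xi<\beta}h_\xi$, because $\bigcup_{\xi<\beta}X_\xi\in\mathcal K$.

**(G3)** If a bounded complex of torsion-free weights has finite projective dimension, and all its terms but one lie in $\mathcal G$, then so does the remaining term.

To prove (G3), take the cone of a quasi-isomorphism from a bounded complex of projectives. This cone is bounded and exact. Apply two-out-of-three from both ends, and then pass to a summand.

If $\kappa=\aleph_n$, then $\operatorname{Ext}^i(\underline{\mathbb Z},-)=\lim^i$ vanishes for $i>n+1$ (Goblot; see [Mi]). So $\underline{\mathbb Z}\in\mathcal G$ by (G3). From now on we assume that $\kappa$ is not greatly Mahlo in $L$.

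### 3.2. Coherent sequences

A *coherent sequence* on $S\subset\kappa\setminus\{0\}$ is a family $C=(C_\alpha)_{\alpha\in S}$ such that:

- $C_\alpha\subset S\cap\alpha$, and $C_\alpha$ is closed in $\alpha$;
- $C_\alpha$ is unbounded in $\alpha$ if $\operatorname{cf}\alpha>\omega$;
- $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in C_\alpha$.

Write $\beta\prec\alpha$ for $\beta\in C_\alpha$. This makes $S$ a forest. The *intersection* of coherent sequences $C$ on $S$ and $C'$ on $S'$ is the coherent sequence $(C_\alpha\cap C'_\alpha)$ on $S\cap S'$. Put
$$W(C)=\operatorname*{colim}_{\alpha\in(S,\prec)}h_\alpha .$$

The group $W(C)(\xi)$ is free on the components of the forest $\{\alpha\in S:\alpha\ge\xi\}$. Equivalently, it is free on their minimal elements, which are the $\alpha\in S$ with $C_\alpha\subset\xi\le\alpha$.

The basis elements lying in a $\prec$-downward closed set span a subweight. Hence a difference $V$ of two nested downward closed sets determines a subquotient $W(V)$. If $V$ is partitioned into mutually incomparable parts, then $W(V)$ is the direct sum of the corresponding subquotients. For a single point,
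$$W(\{\alpha\})=h_\alpha\Big/\bigcup_{\beta\in C_\alpha}h_\beta .\tag{1}$$
By (G1) and (G2), it follows that $W(V)\in\mathcal G$ whenever $V$ is an antichain.

**Lemma 3.3 (Mayer–Vietoris).** *Let $C,C^1,C^2$ be coherent sequences on $S,S_1,S_2$, where $S=S_1\cup S_2$ and $C^i_\alpha\subset C_\alpha$ for $\alpha\in S_i$. If $W(C^1)$, $W(C^2)$ and $W(C^1\cap C^2)$ lie in $\mathcal G$, then so does $W(C)$.*

*Proof.* The inclusions of forests give a complex
$$K=\big(W(C^1\cap C^2)\to W(C^1)\oplus W(C^2)\to W(C)\big)$$
in degrees $-2,-1,0$. Filter it by the spans of the basis elements $\alpha<\gamma$, for $\gamma\le\kappa$. Consider the factor at $\alpha\in S$.

If $\operatorname{cf}\alpha>\omega$, each weight (1) that occurs is $\mathbb Z_{[\alpha,\alpha]}$. The factor is then exact, whether $\alpha$ lies in one or both of $S_1,S_2$.

Otherwise, a closed subset of $\alpha$ is empty, has a maximum, or is cofinal in $\alpha$ and has cofinality $\omega$. So the union in (1) has projective dimension $\le1$, and each term of the factor has projective dimension $\le2$.

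Thus $\operatorname{Ext}^i(-,N)$ vanishes on every factor, for all $i>4$ and all weights $N$. It vanishes on $K$ too, by the argument of Auslander's lemma. Explicitly, mapping the filtration into an injective resolution of $N$ gives a continuous inverse system of complexes, with surjective transition maps whose successive kernels have $H^i=0$. A primitive of an $i$-cocycle in the limit is then constructed by transfinite induction. Now apply (G3). ∎

Write $\operatorname{otp}$ for order type.

**Lemma 3.4.** *If $\operatorname{otp}C_\alpha<\alpha$ for all $\alpha\in S$, then $W(C)\in\mathcal G$.*

*Proof.* Let $f_\alpha:[0,\operatorname{otp}C_\alpha]\to C_\alpha\cup\{\alpha\}$ be the increasing enumeration. It is continuous. By coherence and the hypothesis, $f_\alpha(\xi)>\xi$ for all $\xi$.

Put $r_0=f_\alpha(0)$, and put $r_{n+1}=f_\alpha(r_n)$ as long as $r_n\le\operatorname{otp}C_\alpha$. This increasing sequence must stop, since otherwise its supremum would be a fixed point of $f_\alpha$. Let $n(\alpha)$ be its last index and $r(\alpha)$ its last term. Then $\operatorname{otp}C_\alpha<r(\alpha)<\kappa$.

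If $\beta\prec\alpha$, the sequence of $\beta$ is an initial segment of that of $\alpha$. So $n(\beta)\le n(\alpha)$, and equality implies $r(\beta)=r(\alpha)$. The downward closed sets $\{\alpha:n(\alpha)<n\}$ therefore give a filtration of $W(C)$ of length $\omega$, with factors
$$\bigoplus_{r<\kappa}W(V_{n,r}),\qquad V_{n,r}=\{\alpha:n(\alpha)=n,\ r(\alpha)=r\}.$$
Filter $W(V_{n,r})$ by the height $\operatorname{otp}C_\alpha$. This filtration has length $r<\kappa$, and its factors come from antichains. Apply (G1). ∎

### 3.3. Two constructible sequences

A sequence that is coherent in $L$ is coherent in the universe, because an ordinal of uncountable cofinality has uncountable cofinality in $L$.

Jensen's global square theorem (see [FK]) states the following in $L$. One can assign to each singular limit ordinal $\alpha$ a club $c_\alpha\subset\alpha$ of order type $<\alpha$, so that every limit point $\beta<\alpha$ of $c_\alpha$ is singular and satisfies $c_\beta=c_\alpha\cap\beta$.

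Let $D_\alpha$ be the set of limit points of $c_\alpha$ below $\alpha$. Put $D_\alpha=\varnothing$ if $\alpha$ is a successor or $\alpha=\omega$. This is a coherent sequence $D$ on
$$S_D=\{0<\alpha<\kappa:\ \alpha\notin\mathrm{Reg}^L\},$$
and $\operatorname{otp}D_\alpha<\alpha$ for all $\alpha\in S_D$. The next lemma covers the remaining ordinals.

**Lemma 3.5** ($V=L$). *Given subsets $(B_\eta)_{\eta<\kappa}$ of $\kappa$, there are a coherent sequence $E$ on a set $S_E$ and a function $g$ on $S_E$ with the following properties.*

- *(a) $S_E$ contains each $\alpha\in\mathrm{Reg}$ such that $B_\eta\cap\alpha$ is nonstationary in $\alpha$ for some $\eta<\alpha$.*
- *(b) For $\alpha\in S_E$, we have $g(\alpha)<\alpha$, and $B_{g(\alpha)}$ is disjoint from some closed unbounded subset of $\alpha$.*
- *(c) If $\beta\in E_\alpha$, then $g(\beta)=g(\alpha)$ and $\beta\notin B_{g(\alpha)}$.*

*Proof.* Put $a_\alpha=\{(\eta,\beta)\in\alpha\times\alpha:\beta\in B_\eta\}$. A *witness* for $\alpha$ is a pair $(\eta,c)$, where $\eta<\alpha$ and $c$ is a closed unbounded subset of $\alpha$ disjoint from $B_\eta$.

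Call $\delta>\alpha$ *suitable* for $\alpha$ if $L_\delta$ contains $a_\alpha$ and a witness, and $L_\delta$ satisfies $\mathrm{ZF}^-$ together with "$\alpha$ is an uncountable regular cardinal". Here $\mathrm{ZF}^-$ is ZF with collection and without power set. Suitability is an absolute property of $(\delta,\alpha,a_\alpha)$.

Let $S_E$ be the set of $\alpha<\kappa$ having a suitable $\delta$, and let $\delta(\alpha)$ be the least one. For $\alpha$ as in (a), the ordinal $\alpha^+$ is suitable. Let $(g(\alpha),c(\alpha))$ be the $<_L$-least witness in $L_{\delta(\alpha)}$. This gives (b).

For $\beta<\alpha$, let $H_\alpha(\beta)$ be the elementary substructure of $L_{\delta(\alpha)}$ consisting of the elements definable from parameters in $\beta\cup\{\alpha,a_\alpha\}$. Put
$$E_\alpha=\{\beta<\alpha:H_\alpha(\beta)\cap\alpha=\beta\}.$$
This set is closed in $\alpha$.

Suppose that $\operatorname{cf}\alpha>\omega$ and $\beta<\alpha$. The ordinals below $\alpha$ defined by one fixed formula from parameters in $\beta\cup\{\alpha,a_\alpha\}$ form a set in $L_{\delta(\alpha)}$. This set is bounded in $\alpha$, since $\alpha$ is regular there. There are countably many formulas, so $H_\alpha(\beta)\cap\alpha$ is bounded. Iterating $\omega$ times shows that $E_\alpha$ is unbounded.

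Now let $\beta\in E_\alpha$. By condensation, the transitive collapse $\pi$ maps $H_\alpha(\beta)$ onto some $L_{\bar\delta}$, with $\pi(\alpha)=\beta$ and $\pi(a_\alpha)=a_\beta$. By elementarity, $\bar\delta$ is suitable for $\beta$ and no smaller ordinal is. So $\beta\in S_E$ and $\bar\delta=\delta(\beta)$.

For $\gamma<\beta$, the map $\pi$ carries $H_\alpha(\gamma)$ onto $H_\beta(\gamma)$, and it fixes the ordinals below $\beta$. Hence $E_\beta=E_\alpha\cap\beta$.

Finally, the least witness for $\alpha$ belongs to $H_\alpha(\beta)$. So $g(\alpha)<\beta$, and the image $(g(\alpha),c(\alpha)\cap\beta)$ is the least witness for $\beta$. Thus $g(\beta)=g(\alpha)$. Also $c(\alpha)$ is unbounded below $\beta$, so $\beta\in c(\alpha)$ and $\beta\notin B_{g(\alpha)}$. ∎

### 3.4. End of the proof of Theorem 3.1

Apply (M2) in $L$. We obtain $\lhd$ and $(U_\xi)_{\xi<\kappa}$, computed in $L$, such that some $U_{\xi_0}$ is disjoint from a club of $\kappa$.

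**Claim.** *If $C$ is a coherent sequence on a set $S$ disjoint from $U_\xi$, then $W(C)\in\mathcal G$.*

We use $\lhd$-induction on $\xi$. Apply Lemma 3.5 in $L$, with $B_\eta=U_\eta$ for $\eta\lhd\xi$ and $B_\eta=\kappa$ otherwise. By (b), $g(\alpha)\lhd\xi$ for all $\alpha\in S_E$. By (a) and the definition of $U_\xi$, we have $S\subset S_D\cup S_E$.

Lemma 3.4 applies to $C\cap D$ and to $C\cap D\cap E$. By Lemma 3.3, it remains to treat $C\cap E$.

By (c), the forest of $C\cap E$ splits into the mutually incomparable parts
$$S^\eta=\{\alpha\in S\cap S_E:g(\alpha)=\eta\},\qquad \eta\lhd\xi.$$
Again by (c), no predecessor of a point of $S^\eta$ lies in $U_\eta$. So $S^\eta\setminus U_\eta$ is downward closed, and the restriction of $C\cap E$ to it is a coherent sequence. Its weight lies in $\mathcal G$ by the induction hypothesis. The complement $S^\eta\cap U_\eta$ is an antichain. Hence $W(S^\eta)\in\mathcal G$, and summing over $\eta$ proves the Claim.

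Let $S$ be the set of limit points below $\kappa$ of a club disjoint from $U_{\xi_0}$. The points of $S$ that are not limit points of $S$ have cofinality $\omega$. So $C_\alpha=S\cap\alpha$ is a coherent sequence on $S$. Its weight is $\bigcup_{\alpha\in S}h_\alpha=\underline{\mathbb Z}$, and the Claim gives $\underline{\mathbb Z}\in\mathcal G$. ∎

## 4. Proof of Theorem A(2)

Let $\kappa$ be weakly greatly Mahlo, and let $\mathcal F$ be the filter from (M1).

### 4.1. Additivity after reflection

A *system on $\alpha$* is a functor $Y:\alpha^{op}\to\mathrm{Ab}$. Its derived limits are computed by the Roos complex
$$\Gamma^n(\alpha,Y)=\prod_{\xi_0<\dots<\xi_n<\alpha}Y(\xi_0),\qquad
(\partial z)(\xi_0,\dots,\xi_{n+1})=\sum_j(-1)^jz(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_{n+1}),$$
where the term $j=0$ is mapped into $Y(\xi_0)$. The functor $\Gamma(\alpha,-)$ is exact. Derived limits are unchanged on passing to a cofinal subset [Mi]. So $\Gamma(\alpha,Y)$ is acyclic if $Y$ is eventually zero.

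For a complex of systems $Y$, let $\Gamma(\alpha,Y)$ be the **direct sum** totalization, and let $H(\alpha,Y)$ be its cohomology. Each cochain has only finitely many nonzero components.

Suppose that $\alpha\in\mathrm{Reg}$ and that $Y$ has a filtration $(Y_\beta)_{\beta\le\alpha}$. For a cochain $z$, write $z|\beta$ for its restriction to tuples below $\beta$. By regularity and continuity, $z|\beta\in\Gamma(\beta,Y_\beta)$ for a club of $\beta<\alpha$.

So a class $c\in H(\alpha,Y)$ has restrictions $c|\beta\in H(\beta,Y_\beta)$ on a club, and two representatives give the same restrictions on a club. Likewise, on a club, restriction commutes with the maps in the long exact sequence of a short exact sequence that is exact at every filtration level.

Suppose also that $Y=\bigoplus_iY^i$, and that each $Y_\beta$ is the direct sum of its intersections with the $Y^i$. For a finite set $s$ of indices, let $p_s$ be the projection killing the summands indexed by $s$. Say that a cocycle $z$ is *finite at $\beta$* if $z|\beta\in\Gamma(\beta,Y_\beta)$ and, for some finite $s$, the cocycle $p_s(z|\beta)$ is a coboundary in $\Gamma(\beta,Y_\beta)$.

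**Lemma 4.1.** *In this situation, let $A\subset\kappa$. A cocycle $z\in\Gamma(\alpha,Y)$ is finite at stationarily many $\beta\in A\cap\alpha$ in each of the following cases:*

- *(a) $Y$ is a single system, $z$ has degree $n$, and $\alpha\in\mathrm{Tr}^{n+1}(A)$;*
- *(b) $Y$ is a complex of systems, and $\alpha\in\bigcap_{m\ge1}\mathrm{Tr}^m(A)$.*

*Proof.* (a) We use induction on $n$. For $n=0$, the supports of the elements $z(\xi)$ form an increasing chain of finite sets. This chain stabilizes because $\operatorname{cf}\alpha>\omega$. So $p_sz=0$ for some $s$.

Let $n>0$, and let $E\subset\alpha$ be a club. Shrinking $E$, assume that $z|\gamma$ takes values in $Y_\gamma$ for all $\gamma\in E$. Choose a limit point $\beta<\alpha$ of $E$ lying in $\mathrm{Tr}^n(A)$. For tuples below $\beta$, put
$$b(\xi_0,\dots,\xi_{n-1})=(-1)^nz(\xi_0,\dots,\xi_{n-1},\beta).$$
The cocycle identity gives $\partial b=z|\beta$.

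For $\gamma\le\beta$, let $G_\gamma\subset Y$ be the subsystem generated by the direct sum components of the values of $b|\gamma$. For $\gamma<\beta$ it has fewer than $\beta$ nonzero elements. Since $\beta$ is regular and both families are continuous, there is a club $E'\subset\beta$ on which
$$G_\gamma\cap Y_\beta\subset Y_\gamma.$$

The system $\bar G=G_\beta/(G_\beta\cap Y_\beta)$ on $\beta$ inherits a direct sum decomposition. It has a compatible filtration by the images $\bar G_\gamma$ of the $G_\gamma$. The image $\bar b$ of $b$ is an $(n-1)$-cocycle with values in $\bar G$.

By induction there are $\gamma\in A\cap E\cap E'$ and a finite $s$ such that $p_s(\bar b|\gamma)=\partial\bar a$ in $\Gamma(\gamma,\bar G_\gamma)$. Here $\bar a=0$ if $n=1$. Lift $\bar a$ to a cochain $a$ with values in $G_\gamma$. Then $p_s(b|\gamma)-\partial a$ takes values in $G_\gamma\cap Y_\beta\subset Y_\gamma$, and its coboundary is $p_s(z|\gamma)$. So $z$ is finite at the point $\gamma\in A\cap E$.

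(b) Put $m_{-1}=1$ and $m_n=m_{n-1}+n+1$. We show by induction that $\alpha\in\mathrm{Tr}^{m_n}(A)$ suffices when all components of $z$ have Roos degree $\le n$. For $n=-1$ we have $z=0$.

In general, the component of Roos degree $n$ is a $\partial$-cocycle. Apply (a) to it, with $\mathrm{Tr}^{m_{n-1}}(A)$ in place of $A$. For stationarily many $\beta\in\mathrm{Tr}^{m_{n-1}}(A)\cap\alpha$, some $p_s(z|\beta)$ is then cohomologous in $\Gamma(\beta,Y_\beta)$ to a cocycle $z'$ whose components have Roos degree $\le n-1$.

By induction, $z'$ is finite at stationarily many $\gamma\in A\cap\beta$. The cochain relating $z'$ to $p_s(z|\beta)$ restricts to $\Gamma(\gamma,Y_\gamma)$ on a club. So $z$ is also finite at stationarily many $\gamma\in A\cap\beta$. Transitivity of stationarity finishes the proof. ∎

### 4.2. An obstruction

Let $\mathcal K_0$ be the smallest $\Sigma$-thick class of complexes of systems on $\kappa$ containing the contractible complexes and all eventually zero systems placed in a single degree.

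With $R$, $e_\alpha$ and $I$ as in Theorem A(2), define a functor $\Phi$ from $R$-modules to systems on $\kappa$ by
$$\Phi(M)(\xi)=(1-e_\xi)IM=\bigcup_{\alpha>\xi}(e_\alpha-e_\xi)M.$$
The transition maps are the inclusions. This functor is exact and preserves direct sums.

**Proposition 4.2.** *$\Phi(I)\notin\mathcal K_0$.*

*Proof.* Suppose otherwise. Then there is a well-ordered sequence of complexes ending in $\Phi(I)$, each term of which is one of the following:

- a generator of $\mathcal K_0$;
- isomorphic to a direct sum of earlier terms;
- part of a short exact sequence whose other two members are earlier terms.

Indeed, the objects admitting such a sequence form a $\Sigma$-thick class.

Let $H_\theta$ denote the sets of hereditary cardinality $<\theta$, for a large regular $\theta$. Choose a continuous increasing chain $(N_\alpha)_{\alpha<\kappa}$ of elementary substructures of $H_\theta$ with $\alpha\subset N_\alpha$ and $|N_\alpha|<\kappa$. We require $N_0$ to contain $\kappa$, $R$, $(e_\alpha)$, and the above sequence with its isomorphisms and exact sequences. Put $N=\bigcup_\alpha N_\alpha$.

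For a complex of systems $Y\in N$, define subcomplexes $Y_\alpha$ degreewise by
$$Y_\alpha(\xi)=\begin{cases}Y(\xi)\cap N_\alpha&\text{if }\xi<\alpha\text{ and }Y\in N_\alpha,\\0&\text{otherwise.}\end{cases}$$
These form a continuous chain. By elementarity, a short exact sequence in $N$ induces short exact sequences at all sufficiently large levels $\alpha$. Bounded sets of levels play no role below.

For $A\in\mathcal F$, let $A[Y]$ be the set of $\alpha\in\mathrm{Reg}$ such that every $c\in H(\alpha,Y_\alpha)$ satisfies $c|\beta=0$ for stationarily many $\beta\in A\cap\alpha$. Call $Y$ *negligible* if $A[Y]\in\mathcal F$ for every $A\in\mathcal F$.

*Step 1: generators in $N$ are negligible.* For a generator, $H(\alpha,Y_\alpha)=0$ for all large $\alpha$. So $A[Y]$ contains a final segment of $\mathrm{Tr}(A)$.

*Step 2: negligibility has the two-out-of-three property for short exact sequences in $N$.* Take any three consecutive terms
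$$H(\alpha,Y'_\alpha)\to H(\alpha,Y_\alpha)\to H(\alpha,Y''_\alpha)$$
of the long exact sequence, ignoring degree shifts. Suppose that $Y'$ and $Y''$ are negligible. Put $B=A[Y']\in\mathcal F$. Take a large $\alpha\in B[Y'']$ and a class $c\in H(\alpha,Y_\alpha)$.

For stationarily many $\beta\in B\cap\alpha$, the image of $c|\beta$ in $H(\beta,Y''_\beta)$ vanishes. So $c|\beta$ comes from some $c'\in H(\beta,Y'_\beta)$. Since $\beta\in A[Y']$, the class $c'$ restricts to zero at stationarily many $\gamma\in A\cap\beta$, and hence so does $c$.

Transitivity of stationarity gives $\alpha\in A[Y]$. Thus $A[Y]\in\mathcal F$.

*Step 3: direct sums.* Let $Y=\bigoplus_{i\in J}Y^i$ be a decomposition in $N$, with $Y^i$ negligible for all $i\in J\cap N$. By elementarity, for all large $\beta$,
$$Y_\beta=\bigoplus_{i\in J\cap N_\beta}Y^i_\beta .$$
By Step 2, $Y^s=\bigoplus_{i\in s}Y^i$ is negligible for each finite $s\subset J\cap N$. Put
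$$B=\{\beta<\kappa:\ \beta\in A[Y^s]\text{ for all finite }s\subset J\cap N_\beta\}.$$
On a club, this set agrees with a diagonal intersection of members of $\mathcal F$. So $B\in\mathcal F$, and therefore $B^*=\bigcap_{m\ge1}\mathrm{Tr}^m(B)\in\mathcal F$.

Take a large $\alpha\in B^*$ and $c\in H(\alpha,Y_\alpha)$. By Lemma 4.1(b), for stationarily many $\beta\in B\cap\alpha$, the class $c|\beta$ comes from $H(\beta,Y^s_\beta)$ for some finite $s\subset J\cap N_\beta$. Since $\beta\in A[Y^s]$, it restricts to zero at stationarily many $\gamma\in A\cap\beta$. Again $\alpha\in A[Y]$, so $Y$ is negligible.

*Step 4: the contradiction.* By Steps 1–3 and induction, every term of our sequence whose index lies in $N$ is negligible. In particular, $Y=\Phi(I)$ is negligible.

Let $A$ be the club of limit ordinals $\beta$ with $N_\beta\cap\kappa=\beta$, and choose $\alpha\in A[Y]$. The formula
$$z(\xi,\eta)=e_\eta-e_\xi$$
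defines a cocycle in $\Gamma^1(\alpha,Y_\alpha)$. So for some $\beta\in A$ there are elements $b(\xi)\in(1-e_\xi)I\cap N_\beta$, for $\xi<\beta$, with $b(\eta)-b(\xi)=e_\eta-e_\xi$.

The element $u=e_\xi-b(\xi)$ is independent of $\xi$. It lies in $I\cap N_\beta$ and satisfies $ue_\xi=e_\xi$ for all $\xi<\beta$. By elementarity, $u\in Re_\eta$ for some $\eta\in N_\beta\cap\kappa=\beta$. Then $e_{\eta+1}=ue_{\eta+1}\in Re_\eta$, which contradicts strict increase. ∎

**Proof of Theorem A(2).** Every chain map from an acyclic complex of flat modules with flat cocycles to a complex of cotorsion modules is null-homotopic [BCE, Theorem 5.3]. Injective modules are cotorsion. Hence the cone of a projective resolution of a flat module is Becker-coacyclic. This applies to the flat module $I$.

The modules $M$ with $IM=M$ are closed under submodules, and each is a quotient of a direct sum of modules $Re_\alpha$. Since projective resolutions are unique up to homotopy, we may assume that the terms of $P$ are such direct sums.

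Each $\Phi(Re_\alpha)$ is eventually zero. So $\Phi(P)$, being the union of its bounded stupid truncations, lies in $\mathcal K_0$. If the cone of $P\to I$ were coacyclic, its image under $\Phi$ would lie in $\mathcal K_0$ by Lemma 2.1. Then $\Phi(I)\in\mathcal K_0$, contradicting Proposition 4.2. ∎

## 5. Proof of Theorem B

Call a chain map *termwise projective* if each of its components factors through a projective module.

**Lemma 5.1.** *Let $Z_0\to Z_1\to\cdots$ be termwise projective chain maps. Let $f_n:Z_n\to X$ be compatible chain maps to some $X\in\mathrm{Ac}^{bctr}(R)$. Then $f_0$ is null-homotopic.*

*Proof.* Let $0\to K'\to K\xrightarrow{p}K''\to0$ be exact, with $K'$ and $K''$ contractible. Let $u:Z\to Z'$ be termwise projective and let $f:Z'\to K$ be any chain map. Write $pf=dh+hd$. The components of $hu$ factor through projectives, so $hu$ lifts to a graded map $\tilde h:Z\to K$. The chain map $fu-d\tilde h-\tilde hd$ lands in $K'$. Hence $fu$ is null-homotopic.

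It follows that the mapping telescope $T$ of the $Z_n$ is left orthogonal, in the homotopy category, to all such $K$. In particular, it is left orthogonal to totalizations of short exact sequences.

Each term of $Z_\infty=\operatorname{colim}Z_n$ is a countable directed colimit of projectives, so it has projective dimension $\le1$. Choose an exact sequence $0\to P_1\to P_0\to Z_\infty\to0$ in which $P_0$ and $P_1$ are complexes of projectives. By orthogonality, $T\to Z_\infty$ factors up to homotopy through $\operatorname{cone}(P_1\to P_0)$. So $f_0$ factors up to homotopy through a complex of projectives, and is therefore null-homotopic. ∎

In this section, a *cover* of $X$ is a surjective chain map $Y\to X$ with kernel in $\mathrm{Ac}^{ctr}(R)$. Covers become isomorphisms in the contraderived category. They are closed under composition. They are also closed under arbitrary fibre products over $X$, since the kernel of a fibre product is the product of the kernels.

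Dualize the construction of $X^\sharp$ in Lemma 2.2, using a graded surjection from free modules. For every $Y$, this gives a cover $Y^\flat\to Y$ whose components factor through free modules, with $|Y^\flat|\le|Y|+|R|+\aleph_0$.

**Proof of B(2).** Let $\lambda>|R|,|X|$ be measurable, with a $\lambda$-complete nonprincipal ultrafilter $\mathcal U$. Recursively, for $\alpha\le\lambda$, let $Y_\alpha$ be the fibre product over $X$ of the covers $Y_\beta^\flat\to X$ with $\beta<\alpha$. In particular $Y_0=X$. Since $\lambda$ is inaccessible, $|Y_\alpha^\flat|<\lambda$ for $\alpha<\lambda$.

A module of cardinality $<\lambda$ equals its $\mathcal U$-ultrapower. So for each $\beta<\lambda$, the projections $Y_\alpha\to Y_\beta^\flat$ with $\alpha>\beta$ induce a map $\prod_{\mathcal U}Y_\alpha\to Y_\beta^\flat$ from the termwise ultraproduct. These maps all induce the same map to $X$, so together they define a map to $Y_\lambda$. We obtain an endomorphism over $X$:
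$$\varphi:\ Y_\lambda\longrightarrow\prod\nolimits_{\mathcal U}Y_\alpha^\flat\longrightarrow\prod\nolimits_{\mathcal U}Y_\alpha\longrightarrow Y_\lambda .$$

Since $\mathcal U$ is $\lambda$-complete and $|R|<\lambda$, an ultraproduct of free modules is free on the ultraproduct of their bases. So the middle arrow, and hence $\varphi$, is termwise projective.

Apply Lemma 5.1 to $Y_\lambda\xrightarrow{\varphi}Y_\lambda\xrightarrow{\varphi}\cdots$. The cover $Y_\lambda\to X$ is null-homotopic. It is also invertible in the contraderived category, so $X\in\mathrm{Ac}^{ctr}(R)$. ∎

**Proof of B(1).** Call a complex *small* if its cardinality is at most $\mu=|R|+\aleph_0$. Call a chain map $Z\to X$ *liftable* if it factors through every cover of $X$.

Up to isomorphism, there is only a set of maps from small complexes to $X$. For each non-liftable one, choose a cover through which it does not factor. Let $Y\to X$ be the fibre product of these covers. Any map from a small complex to $X$ that factors through $Y$ is then liftable.

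Let $f_0:Z_0\to X$ be liftable, with $Z_0$ small. It factors through $Y^\flat\to Y\to X$. The components of the resulting map $Z_0\to Y$ factor through free modules, which may be taken of cardinality $\le\mu$. Their images generate a small subcomplex $Z_1\subset Y$. Then $Z_0\to Z_1$ is termwise projective, and $Z_1\to X$ is liftable. Repeating this and applying Lemma 5.1 shows that $f_0$ is null-homotopic.

So the cover $Y\to X$ induces zero on $\operatorname{Hom}_{\mathrm{Hot}}(Z,-)$ for every small $Z$. The complex $Y$ is again Becker-contraacyclic. We can therefore build a tower $X\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$ of covers with this property.

Let $H$ be its homotopy limit, the cocone of $1-\mathrm{shift}$ on $\prod_nY_n$. Then $\operatorname{Hom}_{\mathrm{Hot}}(Z,H)=0$ for every small $Z$. Taking shifts of finitely presented modules for $Z$ shows that $H$ is pure acyclic.

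Moreover, $H$ surjects onto the homotopy limit of the constant tower $X$, which is homotopy equivalent to $X$. The kernel is the homotopy limit of the complexes $\ker(Y_n\to X)$, so it is contraacyclic. Hence $H\cong X$ in the contraderived category.

Suppose finally that $R$ has pure global dimension $d<\infty$. Choose pure-projective resolutions of length $\le d$ of the cocycle modules of $H$. The horseshoe lemma gives an exact sequence $0\to P_d\to\dots\to P_0\to H\to0$ in which every $P_j$ is a contractible complex. So $H$ and $X$ are contraacyclic. ∎

## 6. Proof of Corollary C

(1) Let $|R|\le\aleph_n$. Then $\mathrm{ACC}_{\aleph_{n+1}}$ holds, so Theorem A(1) gives the coderived equality. The pure global dimension of $R$ is at most $n+1$ [GJ], so Theorem B(1) gives the contraderived equality.

(2) If ZFC is consistent, so is ZFC with $V=L$ and no inaccessible cardinals. In that theory, Theorem A(1) gives equality in every Grothendieck category. A counterexample yields a greatly Mahlo cardinal in $L$ by A(1), and a greatly Mahlo cardinal yields a counterexample ring by A(2).

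(3) By A(1), there is no counterexample without a greatly Mahlo cardinal. If $\kappa$ is the least one, a ring of cardinality $<\kappa$ satisfies $\mathrm{ACC}_\nu$ for some regular $\nu<\kappa$. So it is not a counterexample. The subring of $\mathbb F_2^\kappa$ generated by the characteristic functions $e_\alpha$ of the intervals $[0,\alpha)$ has cardinality $\kappa$, and it is a counterexample by A(2).

(4) Put $R=\mathbb F_2^{\mathbb N}$. Under the continuum hypothesis, equality holds by (1).

Now add $\kappa$ Cohen reals to a model with a greatly Mahlo cardinal $\kappa$. This forcing has the countable chain condition. So it preserves cofinalities, and every new club in an uncountable regular cardinal contains an old club. For ground-model well-orderings, the sets $U_\xi$ of (M2) are therefore unchanged and remain stationary. These well-orderings realize all ranks below $\kappa^+$. Thus, in the extension, $\kappa$ is weakly greatly Mahlo and $\kappa\le2^{\aleph_0}$.

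By the Fichtenholz–Kantorovich theorem, the Boolean algebra $R$ contains an independent family $(a_\alpha)_{\alpha<\kappa}$. By Sikorski's extension theorem, there is a ring homomorphism $R\to R'=\mathbb F_2^\kappa$ with $a_\alpha\mapsto e_\alpha$. Let $J\subset R$ be the ideal generated by the $a_\alpha$, and let $X$ be the cone of a projective resolution of $J$.

All $R$-modules are flat. So $X$ is Becker-coacyclic, and the functor $R'\otimes_R-$ is exact and preserves coacyclicity. But $R'\otimes_RX$ is the cone of a projective resolution of $\bigcup_\alpha R'e_\alpha$, which is not coacyclic by A(2). Hence $X$ is not coacyclic.

(5) This follows from Theorems B(2) and A(2). ∎
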